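\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb,times}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{entry}[theorem]{Entry}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Realp}{Re}
\DeclareMathOperator{\Imp}{Im}

\begin{document}
\title[A Balanced Identity for Bessel Series]
{A Short Proof of a Balanced Identity for Trigonometric and Bessel Series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Berndt, Fassina, Kim, and Zaharescu showed that a two-parameter relative of an identity in Ramanujan's lost notebook persists when its double series of Bessel functions is differentiated term by term, equally often in each parameter. We give a short, self-contained proof. The inner sum is essentially the Fourier transform of a bounded function with compact support, so Dirichlet's kernel evaluates the outer sum, and convergence needs no separate argument. Ramanujan's identity follows as well. We also prove the same authors' convergence theorem for unbalanced derivatives, with one of its hypotheses removed.
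\end{abstract}
\maketitle

\section{Introduction and main results}
Two formulas published with Ramanujan's lost notebook \cite[p.~335]{lnb} express a finite trigonometric sum as a double series of Bessel functions. One belongs with the \emph{Gauss circle problem} and the other with the \emph{Dirichlet divisor problem}. Our subject is an extension of the first.

Write $J_\nu$ for the Bessel function of the first kind, and $r_2(n)$ for the number of lattice points on the circle of radius $\sqrt n$ about the origin. The circle problem asks for the size, as $x\to\infty$, of the series in the classical identity
\begin{equation*}
\sideset{}{'}\sum_{0\le n\le x}r_2(n)=\pi x+\sum_{n=1}^\infty r_2(n)\Big(\frac xn\Big)^{1/2}J_1(2\pi\sqrt{nx}).
\end{equation*}
Here and below, a prime means that terms at which the upper limit is attained have weight $\frac12$. Sums over $mn\le x$ run over positive integers, and $e(t):=e^{2\pi it}$. Ramanujan's formula reads as follows; for $\theta=\frac14$ its left side is $\frac14\sum'_{1\le n\le x}r_2(n)$.

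\begin{entry}\label{entry}
For $x>0$ and $0<\theta<1$,
\begin{multline*}
\sideset{}{'}\sum_{mn\le x}\sin(2\pi n\theta)=\pi x\Big(\frac12-\theta\Big)-\frac{\cot(\pi\theta)}4\\
+\frac{\sqrt x}2\sum_{m=1}^\infty\sum_{n=0}^\infty
\bigg\{\frac{J_1(4\pi\sqrt{m(n+\theta)x})}{\sqrt{m(n+\theta)}}
-\frac{J_1(4\pi\sqrt{m(n+1-\theta)x})}{\sqrt{m(n+1-\theta)}}\bigg\}.
\end{multline*}
\end{entry}

Berndt and Zaharescu \cite{BZ} proved this with the two summations interchanged. Berndt, Kim, and Zaharescu \cite{BKZ} proved it as written, by analytic continuation and delicate estimates of exponential sums. They obtained two-parameter analogues in \cite{BKZ3} and \cite{BKZ4}. Ramanujan's second formula was proved as written by Berndt, Li, and Zaharescu \cite{BLZ}.

Berndt, Fassina, Kim, and Zaharescu \cite{BFKZ} then found that the two-parameter identity admits ``balanced'' derivatives. This is their main result, Theorem \ref{main} below. Their proof begins with a convergence theorem, which draws on \cite{BKZ} and is completed by the arguments of \cite{BLZ}. The undifferentiated series is then identified through the Fourier coefficients computed in \cite{BKZ4}, and is finally differentiated.

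In this paper we instead evaluate the partial sums directly, for derivatives of all orders at once. The complete proof occupies Sections \ref{sum} and \ref{balanced}. It uses Euler's summation formula and the Riemann--Lebesgue lemma, and the only exponential sums in it are geometric progressions. About Bessel functions it needs only their power series and the bound $J_\nu(z)=O(z^{-1/2})$. Entry \ref{entry} is deduced in Section \ref{application}. Section \ref{convergence}, on which nothing else depends, proves a stronger form of the convergence theorem of \cite{BFKZ}. We do not treat the companion identities of \cite{BFKZ} that involve $Y_\nu$ and $K_\nu$.

Several ingredients have precedents. Turning such a Bessel series into a trigonometric one by Poisson summation, as in Lemma \ref{inner}, goes back to \cite{BZ}. The comparison of a Fourier series with a Fourier integral in Lemma \ref{outer} is the classical principle of equiconvergence, which Chandrasekharan and Narasimhan \cite{CN} applied to single series of Bessel functions. A link between a balanced derivative and a weighted identity appears in \cite[Section 5]{BFKZ}. Theorem \ref{weighted} is a summation formula of Vorono\"{\i}'s type; see \cite{BK} for others with trigonometric coefficients. What shortens the proof is that we replace the outer sum by an integral, which can be computed term by term with an absolutely convergent error.

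\section{Trigonometric Sums as Double Series of Bessel Functions}
Fix $x>0$. Every double series is iterated, with the sum on $n$ taken first. Put
$$F(u,v):=\frac{J_1(4\pi\sqrt{uvx})}{\sqrt{uv}}.$$

\begin{theorem}[{\cite[Theorem 2.1]{BFKZ}}]\label{main}
If $0<\sigma,\theta<1$ and $k\ge0$ is an integer, then
\begin{equation}\label{id}
\begin{split}
&\frac{\partial^{2k}}{\partial\sigma^k\partial\theta^k}
\bigg\{\sideset{}{'}\sum_{mn\le x}\cos(2\pi m\sigma)\sin(2\pi n\theta)+\frac{\cot(\pi\theta)}4\bigg\}\\
&\quad=\frac{\sqrt x}4\sum_{m=0}^\infty\sum_{n=0}^\infty
\frac{\partial^{2k}}{\partial\sigma^k\partial\theta^k}
\Big\{F(m+\sigma,n+\theta)+F(m+1-\sigma,n+\theta)\\
&\qquad\qquad-F(m+\sigma,n+1-\theta)-F(m+1-\sigma,n+1-\theta)\Big\}.
\end{split}
\end{equation}
\end{theorem}

We derive this from an identity with a weight in place of the derivatives. For a real function $g\in C^1[0,x]$, set
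\begin{equation}\label{b}
\kappa(y):=J_0(4\pi\sqrt y)=\sum_{r=0}^\infty\frac{(-4\pi^2y)^r}{(r!)^2},
\qquad b(y):=\int_0^xg(t)\kappa(yt)\,dt.
\end{equation}

\begin{theorem}\label{weighted}
If $0<\sigma,\theta<1$, then
\begin{equation}\label{wid}
\begin{split}
&\sideset{}{'}\sum_{mn\le x}g(mn)\sin\big(2\pi(m\sigma+n\theta)\big)
+\frac{g(0)}4\big(\cot(\pi\sigma)+\cot(\pi\theta)\big)\\
&\quad=\pi\sum_{m=0}^\infty\sum_{n=0}^\infty
\Big\{b\big((m+\sigma)(n+\theta)\big)-b\big((m+1-\sigma)(n+1-\theta)\big)\Big\}.
\end{split}
\end{equation}
\end{theorem}

Our last theorem allows unequal numbers of derivatives. Given integers $\alpha,\beta\ge0$ and complex $s,w$, let $G^{\alpha,\beta}$ be the double series in \eqref{id}, with $F(u,v)$ replaced by $u^{-s}v^{-w}J_1(4\pi\sqrt{uvx})$ and the derivative replaced by $\partial^{\alpha+\beta}/\partial\sigma^\alpha\partial\theta^\beta$.

\begin{theorem}\label{conv}
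If $4\Realp s+2\alpha-2\beta>1$ and $4\Realp w+2\beta-2\alpha>1$, then $G^{\alpha,\beta}$ converges uniformly for $(\sigma,\theta)$ in compact subsets of $(0,1)^2$.
\end{theorem}

In \cite[Theorem 2.2]{BFKZ} it is also required that $\Realp(s+w)$ exceed $\frac{25}{26}$ for integral $x$, and $\frac56$ for other $x$.

\section{Summation of the weighted double series}\label{sum}
Here we prove Theorem \ref{weighted}. Implied constants may depend on $x,g,\sigma,\theta$. Differentiating and integrating the power series in \eqref{b} term by term gives
\begin{equation}\label{ode}
\big(y\kappa'(y)\big)'=-4\pi^2\kappa(y)
\end{equation}
and
\begin{equation}\label{laplace}
p\int_0^\infty\kappa(yv)e^{-pv}\,dv=e^{-4\pi^2y/p},\qquad \Realp p>0.
\end{equation}
Since $J_r(z)=O(z^{-1/2})$ for $z>0$ \cite[p.~199]{watson}, we also have, for $y>0$ and $r=0,1,2$,
\begin{equation}\label{decay}
\kappa^{(r)}(y)=(-2\pi)^ry^{-r/2}J_r(4\pi\sqrt y)=O(y^{-r/2-1/4}).
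\end{equation}

\begin{lemma}\label{bounds}
Let $B(y):=\int_0^yb(v)\,dv$. For $y>0$,
$$B(y)=\frac{g(0)}{4\pi^2}+O(y^{-1/4}),\qquad b(y)=O(y^{-3/4}),\qquad b'(y)=O(y^{-5/4}).$$
In particular, as $b$ is smooth at $0$, the function $b'$ is absolutely integrable on $[0,\infty)$.
\end{lemma}

\begin{proof}
By \eqref{ode}, $4\pi^2\int_0^y\kappa(vt)\,dv=-y\kappa'(yt)=-\frac{\partial}{\partial t}\kappa(yt)$. Multiply by $g(t)$ and integrate by parts to get
$$4\pi^2B(y)=g(0)-g(x)\kappa(xy)+\int_0^xg'(t)\kappa(yt)\,dt.$$
Now apply \eqref{decay} to this formula and to its first two derivatives in $y$.
\end{proof}

\subsection{The sum on $n$}
For $t>0$ and real $u$, define
$$\varphi(t):=\sideset{}{'}\sum_{1\le j\le x/t}g(jt)e(j\theta),\qquad
H(u):=\Imp\int_0^\infty\varphi(t)e(ut)\,dt.$$
The function $\varphi$ vanishes for $t>x$, is piecewise $C^1$ away from $0$, and satisfies $\varphi(t)=\frac12(\varphi(t+)+\varphi(t-))$. By partial summation, $\varphi(t)$ and all its partial sums are at most $(\max|g|+\int_0^x|g'|)/\sin(\pi\theta)$ in modulus. We may therefore integrate term by term. Replacing $t$ by $t/j$ in the $j$th term, we obtain
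\begin{equation}\label{H}
H(u)=\sum_{j=1}^\infty\frac1j\int_0^xg(t)\sin\big(2\pi(j\theta+ut/j)\big)\,dt.
\end{equation}

\begin{lemma}\label{inner}
For $u>0$,
\begin{align*}
\pi\sum_{n=0}^\infty b\big(u(n+\theta)\big)&=\frac{g(0)}{4\pi u}+H(u),\\
\pi\sum_{n=0}^\infty b\big(u(n+1-\theta)\big)&=\frac{g(0)}{4\pi u}-H(-u).
\end{align*}
\end{lemma}

\begin{proof}
Let $f(v)=b(uv)$ and $\psi(v)=v-[v]-\frac12$. Euler's summation formula reads
$$\sum_{n=0}^{N-1}f(n+\theta)=\frac{B(uN)}u+\psi(-\theta)\big(f(0)-f(N)\big)+\int_0^N\psi(v-\theta)f'(v)\,dv.$$
By Lemma \ref{bounds}, each term on the right has a limit as $N\to\infty$. For $v\notin\mathbb Z$ we have $\psi(v)=\sum_{j\ne0}e(-jv)/(2\pi ij)$, where the symmetric partial sums are uniformly bounded. Since $f'$ is absolutely integrable, it follows that
\begin{equation}\label{poisson}
\sum_{n=0}^\infty f(n+\theta)=\frac{g(0)}{4\pi^2u}
+\sum_{j\ne0}\frac{e(j\theta)}{2\pi ij}\bigg\{f(0)+\int_0^\infty f'(v)e(-jv)\,dv\bigg\}.
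\end{equation}
For $\Realp p>0$, an integration by parts and \eqref{laplace} give
$$f(0)+\int_0^\infty f'(v)e^{-pv}\,dv=p\int_0^\infty f(v)e^{-pv}\,dv=\int_0^xg(t)e^{-4\pi^2ut/p}\,dt.$$
Let $p\to2\pi ij$ in the two outer expressions. This shows that the quantity in braces in \eqref{poisson} is $\int_0^xg(t)e(ut/j)\,dt$. Pairing $j$ with $-j$ and using \eqref{H}, we obtain the first formula. The second follows because, by \eqref{H}, replacing $\theta$ by $1-\theta$ turns $H(u)$ into $-H(-u)$.
\end{proof}

Subtracting the two formulas, we find that
\begin{equation}\label{even}
H(u)+H(-u)=\pi\sum_{n=0}^\infty\Big\{b\big(u(n+\theta)\big)-b\big(u(n+1-\theta)\big)\Big\},\qquad u>0.
\end{equation}

\subsection{The sum on $m$}
\begin{lemma}\label{outer}
For every real $\sigma$,
$$\lim_{M\to\infty}\sum_{m=-M}^{M-1}H(m+\sigma)
=\sideset{}{'}\sum_{lj\le x}g(lj)\sin\big(2\pi(l\sigma+j\theta)\big)+\frac{g(0)}4\cot(\pi\theta).$$
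\end{lemma}

\begin{proof}
We first compare the sum with an integral. Summing a geometric progression gives
\begin{equation}\label{compare}
\sum_{m=-M}^{M-1}H(m+\sigma)-\int_{-M}^MH(u)\,du=\Imp\int_0^\infty\varphi(t)D(t)\sin(2\pi Mt)\,dt,
\end{equation}
where
$$D(t):=\frac{e((\sigma-\frac12)t)}{\sin(\pi t)}-\frac1{\pi t}.$$
The poles at $t=0$ cancel. Near a positive integer $l$ we have $D(t)=e(l\sigma)/(\pi(t-l))+O(1)$. Hence $\varphi D$ is the sum of a bounded function with compact support and finitely many functions
$$\frac{\varphi(l\pm)e(l\sigma)}{\pi(t-l)},\qquad\text{restricted to}\quad 0<\pm(t-l)<\tfrac12.$$
The bounded function contributes $o(1)$ to the last integral in \eqref{compare}, by the Riemann--Lebesgue lemma. Each of the others contributes $\frac12\varphi(l\pm)e(l\sigma)+o(1)$, because $\sin(2\pi Mt)$ has period $1$ and $\int_0^{1/2}\sin(2\pi Mt)\,dt/(\pi t)\to\frac12$. So \eqref{compare} tends to
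$$\Imp\sum_{l\ge1}\varphi(l)e(l\sigma)=\sideset{}{'}\sum_{lj\le x}g(lj)\sin\big(2\pi(l\sigma+j\theta)\big).$$

It remains to evaluate the integral of $H$. The intervals with endpoints $u(n+\theta)$ and $u(n+1-\theta)$ are disjoint, so all partial sums of the series in \eqref{even} are bounded by $\int_0^\infty|b'|$. Thus \eqref{even} can be integrated term by term over $(0,M)$. By Lemma \ref{bounds},
\begin{align*}
\int_{-M}^MH(u)\,du
&=\pi\sum_{n=0}^\infty\bigg\{\frac{B(M(n+\theta))}{n+\theta}-\frac{B(M(n+1-\theta))}{n+1-\theta}\bigg\}\\
&=\frac{g(0)}{4\pi}\sum_{n=0}^\infty\bigg\{\frac1{n+\theta}-\frac1{n+1-\theta}\bigg\}
+O\bigg(M^{-1/4}\sum_{n=1}^\infty n^{-5/4}\bigg)\\
&=\frac{g(0)}4\cot(\pi\theta)+O(M^{-1/4}).\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{weighted}]
By Lemma \ref{inner}, the inner series in \eqref{wid} converge, and the terms with $m<M$ on the right side add up to
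$$\frac{g(0)}{4\pi}\sum_{m=0}^{M-1}\bigg\{\frac1{m+\sigma}-\frac1{m+1-\sigma}\bigg\}+\sum_{m=-M}^{M-1}H(m+\sigma).$$
The first part tends to $\frac14g(0)\cot(\pi\sigma)$, and Lemma \ref{outer} gives the limit of the second.
\end{proof}

\section{The balanced identity}\label{balanced}
A balanced derivative, applied to a single term on either side of \eqref{id}, only introduces a weight. No infinite series has to be differentiated.

\begin{proof}[Proof of Theorem \ref{main}]
Take $g(t)=(-4\pi^2t)^k$. By \eqref{ode} and the formula for $\kappa'$ in \eqref{decay},
$$\sqrt x\,F(u,v)=2\pi\int_0^x\kappa(uvt)\,dt,\qquad
\frac{\partial^2}{\partial u\,\partial v}\kappa(uvt)=-4\pi^2t\,\kappa(uvt).$$
Consequently
\begin{equation}\label{Fb}
\sqrt x\,\frac{\partial^{2k}F}{\partial u^k\partial v^k}(u,v)=2\pi b(uv).
\end{equation}
Let $R(\sigma,\theta)$ denote the right side of \eqref{wid}. After differentiation, the four terms in \eqref{id} carry the signs $1$, $(-1)^k$, $-(-1)^k$, $-1$. Group the first with the fourth and the second with the third. By \eqref{Fb}, the right side of \eqref{id} converges to
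$$\tfrac12\big\{R(\sigma,\theta)+(-1)^kR(1-\sigma,\theta)\big\}.$$
Since $g(0)=0$ unless $k=0$, Theorem \ref{weighted} shows that this equals
\begin{multline*}
\frac12\sideset{}{'}\sum_{mn\le x}g(mn)\Big\{\sin\big(2\pi(n\theta+m\sigma)\big)+(-1)^k\sin\big(2\pi(n\theta-m\sigma)\big)\Big\}\\
+\frac{g(0)}4\cot(\pi\theta).
\end{multline*}
The operator $\partial^{2k}/\partial\sigma^k\partial\theta^k$ multiplies $\sin(2\pi(n\theta\pm m\sigma))$ by $(\pm1)^kg(mn)$, and it multiplies $\cot(\pi\theta)$ by $g(0)$. The last expression is therefore the left side of \eqref{id}.
\end{proof}

\section{Application: Ramanujan's identity}\label{application}
\begin{proof}[Proof of Entry \ref{entry}]
Apply Lemma \ref{outer} with $g=1$ and $\sigma=0$. Since $H(M)\to0$ by the Riemann--Lebesgue lemma,
$$\sideset{}{'}\sum_{mn\le x}\sin(2\pi n\theta)+\frac{\cot(\pi\theta)}4=H(0)+\sum_{m=1}^\infty\{H(m)+H(-m)\}.$$
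By \eqref{H}, $H(0)=x\sum_{j\ge1}\sin(2\pi j\theta)/j=\pi x(\frac12-\theta)$. By \eqref{even} and \eqref{Fb} with $k=0$, the sum on $m$ is the last term in Entry \ref{entry}.
\end{proof}

\section{Convergence for unequal numbers of derivatives}\label{convergence}
To prove Theorem \ref{conv} we use three standard estimates. In them $I$ is a bounded interval, and $f$ is a smooth real function on its closure with $f''<0$.
\begin{enumerate}
\item[(A)] (Kusmin--Landau \cite[Theorem 2.1]{GK}) If $0<\eta\le f'\le\frac12$, then $\sum_{n\in I}e(f(n))=O(1/\eta)$.
\item[(B)] (Truncated Poisson formula \cite[Proposition 8.7]{IK}) If $L$ is a positive integer and $\frac12\le f'\le L+\frac12$, then
$$\sum_{n\in I}e(f(n))=\sum_{j=1}^L\int_Ie(f(y)-jy)\,dy+O_L(1).$$
\item[(C)] (Stationary phase \cite[\S2.9]{E}) Fix $I$, $f$, and a smooth function $h$ on the closure of $I$. If $f'(y_0)=0$ at an interior point $y_0$, then for $u\ge1$,
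$$\int_Ih(y)e(uf(y))\,dy=\frac{h(y_0)\,e(uf(y_0)-\frac18)}{\sqrt{u|f''(y_0)|}}+O\Big(\frac1u\Big).$$
\end{enumerate}

Restrict $\sigma$ and $\theta$ to $[\delta,1-\delta]$, where $\delta>0$. Implied constants now depend only on $x,s,w,\alpha,\beta,\delta$. Put
$$r=\alpha+\beta,\quad a=s+\frac14+\frac{\alpha-\beta}2,\quad c=w+\frac14+\frac{\beta-\alpha}2,\quad \gamma=\frac{r\pi}2-\frac{3\pi}4.$$
The hypotheses say that $\Realp a>\frac12$ and $\Realp c>\frac12$.

Let $z=4\pi\sqrt{uvx}$. On functions of $z$, both $u\,\partial/\partial u$ and $v\,\partial/\partial v$ act as $\frac z2\frac d{dz}$. Moreover, $2J_\nu'=J_{\nu-1}-J_{\nu+1}$ and the asymptotic formula for $J_\nu$ \cite[pp.~17, 199]{watson} give $J_1^{(q)}(z)=\sqrt{2/(\pi z)}\cos(z+\frac{q\pi}2-\frac{3\pi}4)+O(z^{-3/2})$ for $0\le q\le r$. Hence, for $u,v\ge\delta$, with a monic polynomial $P$ of degree $r$ and a constant $C$,
\begin{align*}
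\frac{\partial^{r}}{\partial u^\alpha\partial v^\beta}\frac{J_1(z)}{u^sv^w}
&=u^{-s-\alpha}v^{-w-\beta}P\Big(\frac z2\frac d{dz}\Big)J_1(z)\\
&=Cu^{-a}v^{-c}\big\{\cos(z+\gamma)+O\big((uv)^{-1/2}\big)\big\}.
\end{align*}
The error terms form an absolutely and uniformly convergent double series. From now on $v$ runs over the numbers $n+\theta$, $n\ge0$, and we set
$$E(u,\theta):=u^{-a}\sum_vv^{-c}\cos(z+\gamma).$$
Group the four terms of $G^{\alpha,\beta}$ as in Section \ref{balanced}. It suffices to prove the uniform convergence of
\begin{equation}\label{pair}
\sum_{m=0}^\infty\big\{E(m+\sigma,\theta)-(-1)^rE(m+1-\sigma,1-\theta)\big\},
\end{equation}
since the other pair gives $(-1)^\alpha$ times this series with $1-\sigma$ in place of $\sigma$.

Fix an integer $L\ge2x$, and let $\lambda=x/(L+\frac12)^2$. Write $E=E_1+E_2+E_3$, according as $v>4xu$, $v\le\lambda u$, or $\lambda u<v\le4xu$.

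\subsection{Large values of $n$}
Let $V\ge4xu$. On $[V,2V]$ the derivative of $2\sqrt{uvx}$ with respect to $v$ lies between $\sqrt{xu/(2V)}$ and $\frac12$. Applying (A) and partial summation on dyadic intervals, we find that for every bounded interval $I\subset[V,\infty)$,
\begin{equation}\label{tail}
\sum_{v\in I}v^{-c}\cos(z+\gamma)=O\big(u^{-1/2}V^{1/2-\Realp c}\big).
\end{equation}
So each inner series converges uniformly, and $E_1(u,\theta)=O(u^{-\Realp(a+c)})$. This is summable over $m$, because $\Realp(a+c)>1$.

\subsection{Small values of $n$}
If $v\le\lambda u$, then $u\ge4xv$. We can thus sum on $m$ first and use \eqref{tail} with the roles of $u$ and $v$ exchanged. For $1\le M\le M'$ this gives
$$\sum_{m=M}^{M'}E_2(m+\sigma,\theta)=O\Big(M^{1/2-\Realp a}\sum_vv^{-1/2-\Realp c}\Big)=O(M^{1/2-\Realp a}).$$
By Cauchy's criterion, the contribution of $E_2$ to \eqref{pair} converges uniformly.

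\subsection{The remaining values of $n$}
Let $1\le m\le u\le m+1$. For $\lambda u\le v\le4xu$, the derivative of $2\sqrt{uvx}$ lies in $[\frac12,L+\frac12]$. By (B), partial summation, and the substitution $v=uy$,
\begin{multline*}
\sum_{\lambda u<v\le4xu}v^{-c}e(2\sqrt{uvx})\\
=u^{1-c}\sum_{j=1}^Le(j\theta)\int_\lambda^{4x}y^{-c}e\big(u(2\sqrt{xy}-jy)\big)\,dy+O(u^{-\Realp c}).
\end{multline*}
The function $2\sqrt{xy}-jy$ is stationary at the interior point $x/j^2$, where its value is $x/j$ and its second derivative is $-j^3/(2x)$. Apply (C), and treat $e(-2\sqrt{uvx})$ in the same way. With $d_j=(x/j^2)^{-c}(2x/j^3)^{1/2}$, the result is
\begin{equation}\label{middle}
\begin{split}
E_3(u,\theta)={}&-m^{1/2-a-c}\sum_{j=1}^Ld_j\cos\Big(2\pi\Big(\frac{ux}j+j\theta\Big)+\frac{r\pi}2\Big)\\
&+O(m^{-\Realp(a+c)}).
\end{split}
\end{equation}
The error term, which absorbs the change from $u^{1/2-a-c}$ to $m^{1/2-a-c}$, is summable.

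Insert \eqref{middle} into \eqref{pair} and consider each $j$ separately. If $x/j$ is not an integer, the cosines have uniformly bounded partial sums over $m$. The sequence $m^{1/2-a-c}$ has bounded variation and tends to $0$, so the sum on $m$ converges uniformly. If $x/j$ is an integer, put $\Phi=2\pi(\sigma x/j+j\theta)$. The two cosines in the $m$th term then cancel, since
$$\cos\Big(\Phi+\frac{r\pi}2\Big)-(-1)^r\cos\Big({-\Phi}+\frac{r\pi}2\Big)=0.$$
This proves Theorem \ref{conv}. \qed

\begin{remark}
The last cancellation depends on the signs in $G^{\alpha,\beta}$. Take $x=1$, $s=w=\frac12$, $\alpha=\beta=0$, and change all four signs to $+$. The terms with $j=1$ in \eqref{middle} then add up to $-4d_1\cos(2\pi\sigma)\cos(2\pi\theta)/m$, and the series diverges unless this vanishes. Thus the auxiliary Theorem 3.2 in the arXiv version of \cite{BFKZ}, which allows arbitrary signs, needs a restriction when $x$ is an integer. Theorems 2.1 and 2.2 of that paper hold as stated, by the proofs above.
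\end{remark}

\end{document}
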